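\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\g{\mathbf{g}}
\def\s{\mathbf{s}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\bD{\mathbf{D}}
\def\cF{\mathcal{F}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\op{\mathrm{op}}
\def\eps{\varepsilon}
\def\Oprec{O_{\prec}}
\def\tm{\widetilde m_0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
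\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\ }

\title[A martingale proof of the anisotropic local law]
{A martingale proof of the anisotropic local law for non-separable
sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the optimal anisotropic local law for
$K=N^{-1}\sum_{i=1}^N\g_i\g_i^\top$, where the $\g_i\in\R^n$ are independent
centered vectors with a common covariance and concentrated quadratic forms.
Fan, Ma, Paquette, and Wang proved this law under a further hypothesis on
cumulant tensors, which Ma and Misiakiewicz removed by a zig-zag argument. Our
proof does not need that hypothesis either. It starts from the deterministic
equivalent of the resolvent and inserts the samples one at a time, each in
exchange for a fraction $1/N$ of the self-energy. The resulting sequence of
resolvents is close to a martingale, and one induction on the number of samples
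controls both its trace and its quadratic forms. No fluctuation averaging
expansion, stability analysis, or comparison with a Gaussian model is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Sample covariance matrices and their deterministic equivalents}

Much of multivariate statistics rests on the eigenvalues and eigenvectors of a
sample covariance matrix. Given independent centered observations
$\g_1,\ldots,\g_N\in\R^n$ with covariance $\Sigma$, this matrix and its
companion Gram matrix are
\[
K=XX^\top,\qquad \widetilde K=X^\top X,\qquad\text{where }
X=[\x_1,\ldots,\x_N],\quad \x_i=N^{-1/2}\g_i.
\]
When $n$ and $N$ are comparable, the spectrum of $\widetilde K$ is described by
the deformed Marchenko-Pastur law \cite{MP67,SB95}. If $\tm$ is the Stieltjes
transform of that law, the resolvent $R(z)=(K-zI)^{-1}$ has the deterministic
equivalent
\[
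M(z)=(-zI-z\tm(z)\Sigma)^{-1}.
\]
On the global scale, the coordinates of $\g_i$ may be dependent: a law of large
numbers for the quadratic forms $\g_i^\top A\g_i$ is enough to identify the
spectral distribution \cite{BZ08}.

\subsection{Local laws beyond the separable model}

An \emph{anisotropic local law} compares $R(z)$ with $M(z)$ in fixed
directions when $z=E+i\eta$ is as close to the real axis as the eigenvalue
spacing allows. In optimal form it reads, for deterministic unit vectors
$\u_1,\u_2$,
\begin{equation}\label{eq:intro}
\u_1^*(R(z)-M(z))\u_2\prec\Psi(z),\qquad
\Psi(z)=\sqrt{\frac{\Im\tm(z)}{N\eta}}+\frac1{N\eta}.
\end{equation}
Knowles and Yin \cite{KY17}, following \cite{PY14,BEKYY14}, obtained
\eqref{eq:intro} in the separable model, where $\g_i$ is a linear image of a
vector with independent entries.

We know of two proofs for non-separable models. Fan, Ma, Paquette, and Wang
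\cite[Theorem 2.8]{FMPW26} assume that quadratic forms concentrate at the
Gaussian rate and that the cumulant tensors of $\g_i$ obey a structural
condition. They first derive averaged and entrywise laws, then prove a
fluctuation averaging estimate for each block of the linearized resolvent by
means of tensor networks, and conclude by a bootstrap in $\eta$. Ma and
Misiakiewicz \cite{MM26} showed that the cumulant condition is unnecessary.
They alternate an Ornstein-Uhlenbeck flow with a comparison step that removes
the Gaussian component, again within a bootstrap in $\eta$. The averaged law
along their flow is supplied by a separate fluctuation averaging argument. The
purpose of this paper is to give a proof that needs none of these steps.

\subsection{Main contributions}

\begin{enumerate}[label=(\roman*)]
\item \textbf{A direct proof of the anisotropic law}
(Theorem \ref{thm:main}(a)). We prove \cite[Theorem 2.8]{FMPW26} in full, and
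without the cumulant condition. The argument is an induction over the $N$
samples at a fixed value of $z$. A single identity handles all blocks of the
linearized resolvent. No earlier local law is used. Apart from the definition
of $\tm$, the outside inputs are Burkholder's inequality, the matrix Chernoff
bound, and the Schwarz-Pick lemma.

\item \textbf{The averaged law from the same induction}
(Theorem \ref{thm:main}(b)). The bound $(N\eta)^{-1}$ for normalized traces
comes out together with \eqref{eq:intro}, instead of being proved beforehand.

\item \textbf{Fewer conditions on the spectral domain}
(Definition \ref{def:domain}). The regular domains of \cite{FMPW26,MM26} are
required to have square-root behavior of $\Im\tm$ and a stable
Marchenko-Pastur equation. We use neither property.
\end{enumerate}

\subsection{Related work}

The ingredients of the proof have the following sources.

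\topic{Adding one sample at a time.}
Marchenko and Pastur \cite{MP67} found their global law by adding the rank-one
terms successively and solving the resulting first-order equation by
characteristics. Our proof can be read as a local version of that argument.
Rank-one updates paired with a moving spectral parameter also drive the barrier
method of Batson, Spielman, and Srivastava \cite{BSS12} and its use for
covariance estimation by Srivastava and Vershynin \cite{SV13}. Martingales
indexed by the samples are a classical tool for resolvents; see \cite{BS98}.

\topic{Characteristic flows.}
The method of characteristics \cite{Pas72} has been applied to local laws in
many works, including \cite{HL19,AH20}. From this literature we take the
principle that Ward's identity bounds the linear term of the error equation by
the rate at which the spectral scale contracts. The zig-zag strategy
\cite{CES24} combines a Gaussian flow with a comparison step. Its version in
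\cite{MM26} uses a spectral parameter in the span of $I$ and $\Sigma$, as we do.

\topic{Flows without a comparison step.}
Von Soosten and Warzel \cite{SW19} proved a weak bulk local law for Wigner
matrices using a matrix martingale that ends at the given ensemble. Closest to
our approach is the Bernoulli flow of Henheik and Knowles \cite{HK26}. They
obtain an optimal local law in the bulk for Erd\H{o}s-R\'enyi graphs by opening
the edges at random times while a matrix-valued spectral parameter follows a
characteristic. We also reach the target matrix by jumps. Here a jump is a whole
sample, which is why dependence among its coordinates plays no role.

\subsection{Notation}

We write $A^\top$ for the transpose, $A^*$ for the adjoint,
$\Im A=(A-A^*)/2i$, and $\preceq$ for the semidefinite order. The Euclidean,
operator, and Frobenius norms are $\|\cdot\|_2$, $\|\cdot\|_\op$, and
$\|\cdot\|_F$. The relations $a\lesssim b$ and $a=O(b)$ mean $|a|\le Cb$, with
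$C$ depending only on the constants in our hypotheses, and $a\asymp b$ means
$a\lesssim b\lesssim a$. Throughout, $N$ is sufficiently large.

An event holds \emph{with overwhelming probability} if it fails with
probability at most $C_DN^{-D}$ for every $D>0$. We write $Y\prec t$ or
$Y=\Oprec(t)$ if, for every $\delta>0$, $|Y|\le N^\delta t$ with overwhelming
probability. ``$Y\prec t$ on $\Omega$'' means $\1_\Omega Y\prec t$. These bounds
are always uniform in $z$, in the indices, and in the test vectors and matrices.
By a union bound, they can be multiplied, and summed over polynomially many
terms.

\section{Main results}

\subsection{Assumptions}

Our two hypotheses are the first two of the three in \cite{FMPW26}.

\begin{assumption}[Dimensions and covariance]\label{assum:basic}
For some constants $C,c>0$, we have $c\le n/N\le C$ and
$0\preceq\Sigma\preceq CI$, and at least $cn$ of the eigenvalues
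$\sigma_1,\ldots,\sigma_n$ of $\Sigma$ exceed $c$.
\end{assumption}

\begin{assumption}[Quadratic forms]\label{assum:conc}
The vectors $\g_1,\ldots,\g_N\in\R^n$ are independent, with $\E\g_i=0$,
$\E\g_i\g_i^\top=\Sigma$, and $\E\|\g_i\|_2^p\le n^{C_p}$ for every $p\ge1$.
Uniformly over $i$ and deterministic $A\in\R^{n\times n}$,
\[
\g_i^\top A\g_i-\Tr\Sigma A\prec\|A\|_F.
\]
\end{assumption}

The last bound extends to complex $A$ by treating the real and imaginary parts
of its entries separately.

\subsection{Deformed Marchenko-Pastur law and admissible spectral domains}

For $z=E+i\eta$ in the upper half-plane $\C^+$, let $\tm=\tm(z)$ be the unique
solution in $\C^+$ of
\begin{equation}\label{eq:MP}
z=-\frac1{\tm}+\frac1N\sum_{\alpha=1}^n
\frac{\sigma_\alpha}{1+\sigma_\alpha\tm}.
\end{equation}
It is the Stieltjes transform $\int(x-z)^{-1}d\widetilde\mu_0(x)$ of a
probability measure $\widetilde\mu_0$ on $[0,\infty)$ \cite{MP67,SB95}.

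\begin{defi}[Admissible domain]\label{def:domain}
A set $\bD\subset\{z\in\C^+:\eta\le1\}$ is \emph{admissible} if it contains the
vertical segment from each of its points $E+i\eta$ to $E+i$, and if for some
constants $C,c>0$ and all $z\in\bD$,
\[
c\le|z|\le C,\qquad c\le|\tm(z)|\le C,\qquad
\min_\alpha|1+\sigma_\alpha\tm(z)|\ge c.
\]
\end{defi}

These conditions are among those of \cite[Definition 2.3]{FMPW26}, so every
regular spectral domain of that paper is admissible.

It is convenient to work with
\[
q=-z\tm,\qquad
\rho=-\Im q=\int\frac{\eta x}{|x-z|^2}\,d\widetilde\mu_0(x)\ge0.
\]
In this notation, the definition of $M$ and equation \eqref{eq:MP} give
\begin{equation}\label{eq:M}
M=(q\Sigma-zI)^{-1},\qquad \Im M=M^*(\eta I+\rho\Sigma)M\succeq0,\qquad
\frac1q=1+\frac1N\Tr\Sigma M.
\end{equation}
On an admissible domain, $|q|\asymp1$ and
$\|M\|_\op+\|M^{-1}\|_\op\lesssim1$. The imaginary part of the last identity in
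\eqref{eq:M} then shows $\rho/|q|^2\gtrsim\eta N^{-1}\Tr\Sigma\gtrsim\eta$.
Also $\rho\le|z|\Im\tm+\eta|\tm|$, and $\eta|\tm|^2\le\Im\tm$ by
Cauchy-Schwarz. Hence, for $z\in\bD$,
\begin{equation}\label{eq:rho}
|q|\asymp1,\qquad \eta\lesssim\rho\lesssim\Im\tm\lesssim1,\qquad
\|\Im M\|_\op\lesssim\rho.
\end{equation}

\subsection{Local laws for the linearized resolvent}

The linearized resolvent and its deterministic equivalent are
\begin{equation}\label{eq:Pi}
\Pi(z)=\begin{bmatrix}-zI_n&X\\X^\top&-I_N\end{bmatrix}^{-1}
=\begin{bmatrix}R&RX\\X^\top R&X^\top RX-I_N\end{bmatrix},\qquad
\Pi_0(z)=\begin{bmatrix}M&0\\0&z\tm I_N\end{bmatrix}.
\end{equation}
The lower-right block of $\Pi(z)$ equals $z(\widetilde K-zI)^{-1}$.

\begin{theorem}[Anisotropic and averaged local laws]\label{thm:main}
Let Assumptions \ref{assum:basic} and \ref{assum:conc} hold, let $\bD$ be
admissible, and let $\eps,D>0$. There is a constant $C=C(\eps,D)$ with the
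following properties.
\begin{enumerate}[label=(\alph*)]
\item For any deterministic unit vectors $\a_1,\a_2\in\C^{n+N}$, with
probability at least $1-CN^{-D}$,
\[
|\a_1^*(\Pi(z)-\Pi_0(z))\a_2|\le N^\eps\Psi(z)\qquad\text{for all }z\in\bD.
\]
\item For any deterministic $A\in\C^{n\times n}$ with $\|A\|_\op\le1$, with
probability at least $1-CN^{-D}$,
\[
|N^{-1}\Tr A(R(z)-M(z))|\le\frac{N^\eps}{N\eta}\qquad\text{for all }z\in\bD.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains \cite[Theorem 2.8]{FMPW26}, including singular $\Sigma$,
spectral edges, and energies outside the support. It also contains the main
theorem of \cite{MM26}, which is stated for positive definite $\Sigma$ and
$\Re z\ge c$. Part (b) is a by-product. For energies outside the support,
\cite[Theorems 2.5 and 2.10]{FMPW26} give separate, sharper estimates, which we
neither use nor reprove.
\end{remark}

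\subsection{Proof ideas}

The matrices $R^{-1}=\sum_{k=1}^N\x_k\x_k^\top-zI$ and
$M^{-1}=\sum_{k=1}^Nq\Sigma/N-zI$ differ in $N$ summands. We exchange these one
at a time, producing resolvents $M=R_0,R_1,\ldots,R_N=R$. Let $B$ be the
resolvent with the $k$th summand left out. By the Sherman-Morrison formula,
\[
R_k-R_{k-1}\approx
B\Big(\frac{q\Sigma}N-\frac{\x_k\x_k^\top}{1+\x_k^\top B\x_k}\Big)B.
\]
While $N^{-1}\Tr\Sigma B$ stays close to $N^{-1}\Tr\Sigma M$, the denominator is
close to $1/q$ by \eqref{eq:M}. The increment is then nearly centered given
$\x_1,\ldots,\x_{k-1}$.

The $N-k$ summands not yet exchanged have an imaginary part, which regularizes
$B$. By Ward's identity, the $k$th increment of $\u^\top R_k\u$ is
$\Oprec(\psi_k^2)$, where
\[
\psi_k^2\asymp\frac1{N-k+N\eta/\rho}.
\]
The martingale part therefore has size
$(\sum_k\psi_k^4)^{1/2}\lesssim\sqrt{\rho/(N\eta)}$, which is the optimal error.
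The error in the denominator contributes a drift $\sum_k\psi_k^3$, which obeys
the same bound. The one place where a constant matters is the feedback of the
trace into its own evolution. There Ward's identity gives the constant $1+o(1)$,
and this is enough to close the induction.

\section{Interpolation lemmas}\label{sec:interpolation}

From now on the hypotheses of Theorem \ref{thm:main} are in force. In this
section and in Section \ref{subsec:fixed}, we fix $\eps\in(0,1/10)$, a real unit
vector $\a=(\u,\v)\in\R^n\times\R^N$ with $\v=(v_1,\ldots,v_N)$, and a point
\[
z\in\bD_\eps:=\{z\in\bD:N\eta\rho(z)\ge N^{6\eps}\}.
\]

\begin{defi}[Interpolation]
Let $\cF_k$ be the $\sigma$-field generated by $\x_1,\ldots,\x_k$. Put
$K_k=\sum_{j\le k}\x_j\x_j^\top$ and $\y_k=\u+\sum_{j\le k}v_j\x_j$, and define
\begin{align*}
R_k&=\big(K_k+(1-\tfrac kN)q\Sigma-zI\big)^{-1}&&(0\le k\le N),\\
B_k&=\big(K_{k-1}+(1-\tfrac kN)q\Sigma-zI\big)^{-1}&&(1\le k\le N).
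\end{align*}
The errors at step $k$ are
\[
\Gamma_k=\y_k^\top R_k\y_k-\u^\top M\u-(1-q)\sum_{j\le k}v_j^2,\qquad
\Lambda_k(A)=\frac1N\Tr A(R_k-M),\qquad \Lambda_k=\Lambda_k(\Sigma).
\]
\end{defi}

The inverses exist because the matrices being inverted have imaginary part
$\preceq-\eta I$. Both $R_k$ and $B_k$ are complex symmetric, and $B_k$ is
$\cF_{k-1}$-measurable. Since $R_0=M$ and $R_N=R$, we have
$\Gamma_0=\Lambda_0(A)=0$. By \eqref{eq:Pi},
\begin{equation}\label{eq:endpoint}
\a^\top\Pi\a=\y_N^\top R\y_N-\|\v\|_2^2,\qquad\text{so}\qquad
\Gamma_N=\a^\top(\Pi-\Pi_0)\a.
\end{equation}

We measure the errors by the deterministic control parameters
\[
\eta_k=\frac\eta{\|\Sigma\|_\op}+\Big(1-\frac kN\Big)\rho,\qquad
\theta_k=\frac1{N\eta_k},\qquad \psi_k=\sqrt{\rho\theta_k},\qquad
h_k=N^{2\eps}\theta_k^{1+\eps}.
\]
The last three increase with $k$. From $\|\Sigma\|_\op\asymp1$ and
\eqref{eq:rho} we have $\eta\lesssim\eta_k\lesssim\rho\lesssim1$. As
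$z\in\bD_\eps$, it follows that
\begin{equation}\label{eq:scales}
\frac1N\lesssim\psi_k^2\lesssim\theta_k,\qquad
\frac{\theta_k}{\psi_k}=\frac{\psi_k}\rho=\frac1{\sqrt{N\eta_k\rho}}
\lesssim N^{-3\eps},\qquad
N^\eps\theta_k\lesssim h_k\le N^{2\eps}\theta_k\le\psi_k.
\end{equation}
Moreover $\eta_{k-1}=\eta_k+\rho/N$, and $\psi_k^2\le1/(N-k)$ for $k<N$, so
\begin{equation}\label{eq:sums}
\theta_k=(1+\psi_k^2)\theta_{k-1},\qquad \sum_{k=1}^N\psi_k^2\lesssim\log N.
\end{equation}

The induction hypothesis after $k$ steps is the event
\[
\Omega_k=\big\{K_k\preceq(\log N)(\Sigma+N^{-1/4}I)\big\}\cap
\big\{|\Gamma_j|\le\rho\text{ and }|\Lambda_j|\le h_j
\text{ for all }j\le k\big\}\in\cF_k.
\]
These events decrease with $k$, and $\Omega_0$ always holds. The following lemma
is the main estimate of the paper.

\begin{lemma}\label{lem:main}
Let $A\in\C^{n\times n}$ be deterministic with $\|A\|_\op\lesssim1$, and set
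$\beta_j(A)=q^2N^{-2}\Tr\Sigma B_jAB_j$. For $1\le k\le N$, on $\Omega_{k-1}$,
\[
\Gamma_k=\Oprec(\psi_k),\qquad
\Lambda_k(A)=\sum_{j=1}^k\beta_j(A)\Lambda_{j-1}+\Oprec(\theta_k).
\]
\end{lemma}

We prove it in Section \ref{subsec:recursions}, after recording two
concentration bounds and the resolvent estimates that $\Omega_{k-1}$ implies.

\subsection{Preliminaries}

For $A\in\C^{n\times n}$, write
$Z_k(A)=\x_k^\top A\x_k-N^{-1}\Tr\Sigma A$.

\begin{lemma}[Martingale bounds]\label{lem:martingale}
For $1\le k\le N$, let $t_k\ge0$ be deterministic, and let
$A_k\in\C^{n\times n}$ and $\b_k\in\C^n$ be $\cF_{k-1}$-measurable with
$\|A_k\|_F\le Nt_k$ and $\|\b_k\|_2\le\sqrt N\,t_k$. Then
\[
\sum_kZ_k(A_k)\prec\Big(\sum_kt_k^2\Big)^{1/2},\qquad
\sum_k\x_k^\top\b_k\prec\Big(\sum_kt_k^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $p\ge2$ and $\delta>0$. For deterministic $A$ with $\|A\|_F=1$, the variable
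$Y=NZ_k(A)$ satisfies $Y\prec1$ and $|Y|\le\|\g_k\|_2^2+\|\Sigma\|_F$. By
Assumption \ref{assum:conc},
\[
\E|Y|^p\le N^{p\delta}+(\E|Y|^{2p})^{1/2}\,\P[|Y|>N^\delta]^{1/2}
\le C_{p,\delta}N^{p\delta}.
\]
Conditioning on $\cF_{k-1}$ gives
$\|Z_k(A_k)\|_{L^p}\le C_{p,\delta}N^\delta t_k$. The same bound holds for
$\x_k^\top\b_k$, because
$|\x_k^\top\b|^2=Z_k(\b\b^*)+N^{-1}\b^*\Sigma\b$. Both sequences are martingale
differences. For any martingale differences $d_k$, Burkholder's inequality
\cite{Bur73} and then Minkowski's inequality give
\[
\Big\|\sum_kd_k\Big\|_{L^p}
\le C_p\Big\|\Big(\sum_k|d_k|^2\Big)^{1/2}\Big\|_{L^p}
\le C_p\Big(\sum_k\|d_k\|_{L^p}^2\Big)^{1/2}.
\]
Since $p$ and $\delta$ are arbitrary, Markov's inequality finishes the proof.
\end{proof}

The next lemma is needed only because $\Sigma$ may have small or zero
eigenvalues.

\begin{lemma}\label{lem:chernoff}
With overwhelming probability, $K\preceq(\log N)(\Sigma+N^{-1/4}I)$.
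\end{lemma}

\begin{proof}
We use the matrix Chernoff bound \cite[Theorem 1.1]{Tro12}: if $Y_k$ are
independent symmetric $n\times n$ matrices with $0\preceq Y_k\preceq LI$ and
$\sum_k\E Y_k\preceq I$, then
$\P[\|\sum_kY_k\|_\op\ge t]\le n(e/t)^{t/L}$ for $t\ge1$.

Let $S=\Sigma+N^{-1/4}I$, $\w_k=S^{-1/2}\x_k$, and $L=n/N+1$. Since
$\Tr\Sigma S^{-1}\le n$ and $\|S^{-1}\|_F\le\sqrt n\,N^{1/4}$, Assumption
\ref{assum:conc} gives $\|\w_k\|_2^2\le n/N+\Oprec(N^{-1/4})$. So the matrices
$Y_k=\w_k\w_k^\top\1\{\|\w_k\|_2^2\le L\}$ sum to $S^{-1/2}KS^{-1/2}$ with
overwhelming probability. They satisfy
$\sum_k\E Y_k\preceq S^{-1/2}\Sigma S^{-1/2}\preceq I$. Now take $t=\log N$.
\end{proof}

\subsection{Resolvent bounds}

The estimates of this subsection are deterministic. Fix $1\le k\le N$, and
abbreviate $B=B_k$, $\y=\y_{k-1}$, and
$\widehat T=\Sigma^{1/2}T\Sigma^{1/2}$. For $T\in\{B,R_{k-1}\}$ we have
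$-\Im(T^{-1})\succeq\eta_k\Sigma$. Ward's identity
$\Im T=-T^*\Im(T^{-1})T$ therefore yields
\begin{equation}\label{eq:ward}
\|\Sigma^{1/2}T\w\|_2^2\le N\theta_k\Im\w^*T\w\quad(\w\in\C^n),\qquad
\|\widehat T\|_\op\le N\theta_k.
\end{equation}
The second bound follows from the first on replacing $\w$ by $\Sigma^{1/2}\w$
and using Cauchy-Schwarz. Since $R_{k-1}^{-1}=B^{-1}+q\Sigma/N$, two
applications of the resolvent identity give
\begin{equation}\label{eq:expand}
R_{k-1}=B-\frac qNB\Sigma B+BJB,\qquad
J=\frac{q^2}{N^2}\Sigma^{1/2}\widehat R_{k-1}\Sigma^{1/2},\qquad
\|J\|_\op\lesssim\frac{\theta_k}N.
\end{equation}

\begin{lemma}\label{lem:bounds}
On $\Omega_{k-1}$ we have:
\begin{enumerate}[label=(\alph*)]
\item $1+N^{-1}\Tr\Sigma B=1/q+\Lambda_{k-1}+O(\psi_k^2)$.
\item $|\beta_k(\Sigma)|\le(1+CN^{-3\eps})\psi_k^2$.
\item $\|B\|_\op\lesssim N\theta_k\log N$,
$\;\|B\|_F\lesssim N\psi_k\log N$, and
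$\;\|B\y\|_2\lesssim\sqrt N\psi_k\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\w$, the symmetry of $B$, \eqref{eq:expand}, and \eqref{eq:ward} give
\[
|\w^\top(B-R_{k-1})\w|\lesssim N^{-1}\|\Sigma^{1/2}B\w\|_2^2
\le\theta_k\Im\w^\top B\w.
\]
As $\theta_k=o(1)$, this implies $\Im\w^\top B\w\le2\Im\w^\top R_{k-1}\w$. Thus
\begin{equation}\label{eq:compare}
|\w^\top(B-R_{k-1})\w|+N^{-1}\|\Sigma^{1/2}B\w\|_2^2
\lesssim\theta_k\Im\w^\top R_{k-1}\w\qquad(\w\in\R^n).
\end{equation}

By \eqref{eq:M}, $1+N^{-1}\Tr\Sigma R_{k-1}=1/q+\Lambda_{k-1}$. The imaginary
part of this number is $O(\rho)$, because $\Im(1/q)=\rho/|q|^2$ and
$|\Lambda_{k-1}|\le h_{k-1}\le\psi_k\le\rho$. Summing \eqref{eq:compare} over
the columns $\w$ of $N^{-1/2}\Sigma^{1/2}$ proves (a).

Next, sum \eqref{eq:ward} over the same columns, and use (a) and
\eqref{eq:scales}:
\begin{equation}\label{eq:frob}
\frac{\|\widehat B\|_F^2}{N^2}\le\theta_k\frac{\Im\Tr\Sigma B}N
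\le\theta_k\Big(\frac\rho{|q|^2}+C\psi_k\Big)
\le(1+CN^{-3\eps})\frac{\psi_k^2}{|q|^2}.
\end{equation}
Since $|\Tr\Sigma B\Sigma B|=|\Tr\widehat B^2|\le\|\widehat B\|_F^2$, this
proves (b).

For (c) we remove the weights $\Sigma^{1/2}$. Let $\w\in\C^n$ and $\s=B\w$. Then
\[
z\|\s\|_2^2=\s^*K_{k-1}\s+(1-\tfrac kN)q\,\s^*\Sigma\s-\s^*\w.
\]
Use $|z|\gtrsim1$ and the bound on $K_{k-1}$ in $\Omega_{k-1}$. The term
$N^{-1/4}(\log N)\|\s\|_2^2$ can be absorbed on the left, which leaves
\begin{equation}\label{eq:unweight}
\|B\w\|_2\lesssim\sqrt{\log N}\,\|\Sigma^{1/2}B\w\|_2+\|\w\|_2.
\end{equation}
Hence, in both the operator and the Frobenius norm,
\[
\|B\|\lesssim\sqrt{\log N}\,\|\Sigma^{1/2}B\|+\|I\|,\qquad
\|\Sigma^{1/2}B\|=\|B\Sigma^{1/2}\|
\lesssim\sqrt{\log N}\,\|\widehat B\|+\|I\|.
\]
The first two bounds of (c) now follow from \eqref{eq:ward} and \eqref{eq:frob},
since $1\lesssim N\theta_k$ and $\sqrt n\lesssim N\psi_k$. Finally,
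$|\Gamma_{k-1}|\le\rho$ and \eqref{eq:rho} imply
$\Im\y^\top R_{k-1}\y\lesssim\rho$, so
$\|\Sigma^{1/2}B\y\|_2\lesssim\sqrt N\psi_k$ by \eqref{eq:compare}. Also
$\|\y\|_2\le1+\|K_{k-1}\|_\op^{1/2}\lesssim\sqrt{\log N}$. Taking $\w=\y$ in
\eqref{eq:unweight} gives the third bound.
\end{proof}

\subsection{Sherman-Morrison recursions and proof of Lemma \ref{lem:main}}
\label{subsec:recursions}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We compute the $k$th increments on $\Omega_{k-1}$ and then sum them. Keep the
notation $B,\y,J$, and put
\[
\x=\x_k,\qquad Q=\frac1{1+\x^\top B\x},\qquad \b_k=B\y,\qquad
W_k=\frac1NBAB.
\]
Here $Q$ is finite because $R_k^{-1}=B^{-1}+\x\x^\top$ is invertible. Let
$\ell=(\log N)^3$. By Lemma \ref{lem:bounds}(c), on $\Omega_{k-1}$,
\begin{equation}\label{eq:coeff}
\|\b_k\|_2^2\lesssim\ell N\psi_k^2,\qquad
|\beta_k(A)|\lesssim\ell\psi_k^2,\qquad
\|W_k\|_F+\|\beta_k(A)B\|_F\lesssim\ell N\theta_k\psi_k.
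\end{equation}
For these bounds we used $|\beta_k(A)|\lesssim N^{-2}\|B\|_F^2$,
$\|BAB\|_F\lesssim\|B\|_\op\|B\|_F$, and $\psi_k^2\lesssim\theta_k$. Lemma
\ref{lem:martingale}, applied with a single nonzero term, shows that on
$\Omega_{k-1}$,
\begin{equation}\label{eq:single}
Z_k(B)\prec\psi_k,\qquad \x^\top\b_k\prec\psi_k,\qquad
Z_k(W_k)\prec\theta_k\psi_k.
\end{equation}
By Lemma \ref{lem:bounds}(a),
$1/Q-1/q=\Lambda_{k-1}+Z_k(B)+O(\psi_k^2)$. This is $\Oprec(\psi_k)$, where
$\psi_k\lesssim N^{-3\eps}$. Since $|q|\asymp1$, we may invert to get
\begin{equation}\label{eq:Q}
q-Q=q^2\big(\Lambda_{k-1}+Z_k(B)\big)+\Oprec(\psi_k^2)=\Oprec(\psi_k).
\end{equation}

\emph{Increment of $\Gamma_k$.}
The Sherman-Morrison formula reads $R_k=B-QB\x\x^\top B$. It gives
$R_k\x=QB\x$ and $\x^\top R_k\x=1-Q$. As $\y_k=\y+v_k\x$, we obtain
\[
\y_k^\top R_k\y_k=\y^\top B\y+v_k^2-Q(\x^\top\b_k-v_k)^2.
\]
Subtract $\y^\top R_{k-1}\y+(1-q)v_k^2$ and use \eqref{eq:expand}:
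\begin{align}
\Gamma_k-\Gamma_{k-1}
&=q\big(N^{-1}\b_k^\top\Sigma\b_k+v_k^2\big)-Q(\x^\top\b_k-v_k)^2
-\b_k^\top J\b_k\notag\\
&=-qZ_k(\b_k\b_k^\top)+2qv_k\x^\top\b_k+(q-Q)(\x^\top\b_k-v_k)^2
-\b_k^\top J\b_k\notag\\
&=-qZ_k(\b_k\b_k^\top)+2qv_k\x_k^\top\b_k
+\Oprec\big(\psi_k(\psi_k^2+v_k^2)\big).\label{eq:dGamma}
\end{align}
The last line uses \eqref{eq:single}, \eqref{eq:Q}, and
$|\b_k^\top J\b_k|\lesssim\ell\theta_k\psi_k^2\le\ell\psi_k^3$.

\emph{Increment of $\Lambda_k(A)$.}
The same two formulas for $R_k$ and $R_{k-1}$ give
\[
\Lambda_k(A)-\Lambda_{k-1}(A)
=-qZ_k(W_k)+(q-Q)\,\x^\top W_k\x-N^{-1}\Tr ABJB.
\]
The last term is $O(N^{-1}\|J\|_\op\|B\|_F^2)=O(\ell\theta_k\psi_k^2)$. In the
middle term, substitute
\[
\x^\top W_k\x=q^{-2}\beta_k(A)+Z_k(W_k)
\]
and apply \eqref{eq:coeff}--\eqref{eq:Q}. Since
$\psi_k^4\lesssim\theta_k\psi_k^2$, the result is
\begin{equation}\label{eq:dLambda}
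\Lambda_k(A)-\Lambda_{k-1}(A)=\beta_k(A)\Lambda_{k-1}
+Z_k\big(\beta_k(A)B_k-qW_k\big)+\Oprec(\theta_k\psi_k^2).
\end{equation}

\emph{Summation.}
For $j\le k$ we have $\Omega_{k-1}\subseteq\Omega_{j-1}$. So on $\Omega_{k-1}$,
the expansions \eqref{eq:dGamma} and \eqref{eq:dLambda} hold at every step
$j\le k$, and nothing changes if the linear and centered quadratic forms in
$\x_j$ are multiplied by $\1_{\Omega_{j-1}}$. After this multiplication their
coefficients are $\cF_{j-1}$-measurable and obey \eqref{eq:coeff} on the whole
probability space. Lemma \ref{lem:martingale} then gives, on $\Omega_{k-1}$,
\begin{gather*}
\Gamma_k\prec\Big(\sum_{j\le k}\psi_j^2(\psi_j^2+v_j^2)\Big)^{1/2}
+\sum_{j\le k}\psi_j(\psi_j^2+v_j^2)\lesssim\psi_k\log N,\\
\Lambda_k(A)-\sum_{j\le k}\beta_j(A)\Lambda_{j-1}
\prec\Big(\sum_{j\le k}\theta_j^2\psi_j^2\Big)^{1/2}
+\sum_{j\le k}\theta_j\psi_j^2\lesssim\theta_k\log N.
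\end{gather*}
Here we used $\psi_j\le\psi_k$, $\theta_j\le\theta_k$, $\sum_jv_j^2\le1$, and
\eqref{eq:sums}.
\end{proof}

\section{Proofs of the main results}

\subsection{Local laws at a fixed spectral parameter}\label{subsec:fixed}

\begin{lemma}\label{lem:fixed}
Uniformly over $z\in\bD_\eps$, real unit vectors $\a$, and $\|A\|_\op\le1$,
\[
\a^\top(\Pi-\Pi_0)\a\prec\sqrt{\frac\rho{N\eta}},\qquad
\frac1N\Tr A(R-M)\prec\frac{N^{2\eps}}{N\eta}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sums} and Bernoulli's inequality,
$h_j/h_{j-1}=(1+\psi_j^2)^{1+\eps}\ge1+(1+\eps)\psi_j^2$. Telescoping gives
\begin{equation}\label{eq:barrier}
\sum_{j=1}^k\psi_j^2h_{j-1}\le\frac{h_k}{1+\eps}.
\end{equation}
By Lemmas \ref{lem:main} and \ref{lem:chernoff} and a union bound, there is an
event of overwhelming probability on which
$K\preceq(\log N)(\Sigma+N^{-1/4}I)$ and, for every $k$ such that
$\Omega_{k-1}$ holds,
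\[
|\Gamma_k|\le N^\eps\psi_k,\qquad
|\Lambda_k|\le\sum_{j=1}^k|\beta_j(\Sigma)||\Lambda_{j-1}|+N^{\eps/2}\theta_k.
\]
Work on this event, and suppose $\Omega_{k-1}$ holds. Then $|\Gamma_k|\le\rho$ by
\eqref{eq:scales}. By Lemma \ref{lem:bounds}(b), \eqref{eq:barrier}, and
\eqref{eq:scales},
\[
|\Lambda_k|\le\Big(\frac{1+CN^{-3\eps}}{1+\eps}+CN^{-\eps/2}\Big)h_k\le h_k.
\]
Since $K_k\preceq K$, it follows that $\Omega_k$ holds. By induction, $\Omega_N$
has overwhelming probability.

Now take $k=N$ in Lemma \ref{lem:main}. This gives $\Gamma_N\prec\psi_N$ and,
by \eqref{eq:coeff} and \eqref{eq:barrier},
$\Lambda_N(A)\prec h_N\le N^{2\eps}\theta_N$. In view of \eqref{eq:endpoint} and
$\theta_N\asymp(N\eta)^{-1}$, these are the two claims.
\end{proof}

\subsection{Proof of the anisotropic and averaged laws (Theorem \ref{thm:main})}

It remains to make the bounds simultaneous in $z$ and to pass from $\bD_\eps$ to
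$\bD$. Both steps are standard (compare \cite{BK16}), and one inequality serves
for both. Let $f$ be holomorphic on $\C^+$ with $\Im f\ge0$. For $z,z'\in\C^+$,
the Schwarz-Pick lemma states that
\[
|f(z)-f(z')|^2\le d^2\,\Im f(z)\Im f(z'),\qquad\text{where }
d=\frac{|z-z'|}{\sqrt{\Im z\,\Im z'}}.
\]
Inserting $\Im f(z)\le\Im f(z')+|f(z)-f(z')|$ and solving the quadratic
inequality, we get
\begin{equation}\label{eq:pick}
|f(z)-f(z')|\le(d+d^2)\Im f(z').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The matrix $\Pi-\Pi_0$ is complex symmetric. By linearity and polarization, it
is enough to prove (a) when $\a_1=\a_2=\a$ is a real unit vector. By linearity,
it is enough to prove (b) when $0\preceq A\preceq I$. Fix $\eps\in(0,1/10)$, and
in the two cases set
\begin{align*}
\text{(a)}\quad f&=\a^\top\Pi\a,& f_0&=\a^\top\Pi_0\a,&
\varphi&=\sqrt{\rho/(N\eta)},\\
\text{(b)}\quad f&=N^{-1}\Tr AR,& f_0&=N^{-1}\Tr AM,&
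\varphi&=N^{2\eps}/(N\eta).
\end{align*}
The vector $\y_N$ in \eqref{eq:endpoint} is real and does not depend on $z$.
Together with \eqref{eq:M}, this shows that $f$, $f_0$, and $-q$ are holomorphic
on $\C^+$ with nonnegative imaginary parts. By \eqref{eq:rho}, we have
$\Im f_0\lesssim\rho$ on $\bD$, and
$N^{-1}\lesssim\varphi\le N^{-3\eps}\rho$ on $\bD_\eps$.

\emph{The domain $\bD_\eps$.}
This set is bounded, and $\eta\ge N^{-1}$ on it. Choose an $N^{-3}$-net of
$\bD_\eps$ consisting of $O(N^6)$ of its points. By Lemma \ref{lem:fixed}, with
overwhelming probability $|f-f_0|\le N^\eps\varphi$ at all net points. The rest
of the proof is deterministic on this event. At a net point $z'$ we have
$\Im f(z')\lesssim\rho(z')\lesssim1$. If $z\in\bD_\eps$ and
$|z-z'|\le N^{-3}$, then $d\le N^{-2}$. Applying \eqref{eq:pick} to $f$, $f_0$,
and $-q$, we see that $f$ and $f_0$ change by $O(N^{-2})$ from $z'$ to $z$, and
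that $\rho(z)\asymp\rho(z')$. Hence $\varphi(z)\asymp\varphi(z')$, and
\begin{equation}\label{eq:allDeps}
|f-f_0|\lesssim N^\eps\varphi\le\rho\quad\text{and}\quad\Im f\lesssim\rho
\qquad\text{everywhere on }\bD_\eps.
\end{equation}

\emph{The rest of $\bD$.}
Let $z=E+i\eta\in\bD\setminus\bD_\eps$. The segment from $z$ to $E+i$ lies in
$\bD$, and $N\rho(E+i)\gtrsim N$ by \eqref{eq:rho}. By continuity, this segment
contains a point $z'=E+i\eta'\in\bD_\eps$ with $N\eta'\rho(z')=N^{6\eps}$. For
the pair $z,z'$ we have $d+d^2\le2\eta'/\eta$. Applying \eqref{eq:pick} to $f$
and $f_0$, and \eqref{eq:allDeps} at $z'$, gives
\[
|f(z)-f_0(z)|\lesssim\frac{\eta'}\eta\,\rho(z')=\frac{N^{6\eps}}{N\eta}.
\]

Thus, with overwhelming probability,
$|f-f_0|\lesssim N^\eps\varphi+N^{6\eps}/(N\eta)$ on all of $\bD$. Since
$\rho\lesssim\Im\tm$, the right side is $O(N^{6\eps}\Psi)$ in case (a). It is
$O(N^{6\eps}/(N\eta))$ in case (b). As $\eps$ can be taken arbitrarily small,
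the theorem follows.
\end{proof}

\end{document}
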